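\documentclass[letterpaper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathcal{R}}
\newcommand{\T}{\mathcal{T}}
\DeclareMathOperator{\EE}{\mathbf{E}}
\DeclareMathOperator{\Prob}{\mathbf{Prob}}

\title{Small Relative $(p,\eps)$-Approximations without the Local Lemma}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Ezra's theorem on well-behaved range spaces, those in which
every projection onto $m$ objects has at most $m\phi(m)s^c$ ranges of size at most $s$.
The theorem provides, in expected polynomial time, a weighted relative
$(p,\eps)$-approximation whose size, for polylogarithmic $\phi$, is
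$O((\log\log(1/p)+\log(1/\eps))/(\eps^2p))$. Its original proof uses the asymmetric
Lov\'asz Local Lemma and the Moser--Tardos algorithm.

We sample the objects one at a time. When the error of a range is about to become too
large, we keep all its remaining objects at their original weight. The output is then
always a valid approximation, and its size is bounded by linearity of expectation.
This proves the full theorem, for general $\phi$.

Iterating the same step removes the term $\log\log(1/p)$ from the general bound. For
example, points and halfspaces in three dimensions have weighted relative approximations
of size $O(\log(1/\eps)/(\eps^2p))$.
\end{abstract}

\section{Introduction}

In approximate range counting, one wants a small sample from which the size of every
sufficiently large range can be read off with small relative error. Har-Peled and
Sharir~\cite{HS} formalized this as follows. A finite \emph{range space} $(X,\R)$
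consists of a finite set $X$ of objects and a family $\R$ of subsets of $X$, called
\emph{ranges}. For nonempty $Z\subseteq X$, write $\overline{Z}(\tau)=|\tau\cap Z|/|Z|$.
Given $0<p,\eps<1$, the set $Z$ is a \emph{relative $(p,\eps)$-approximation} if
\begin{equation}\label{eq:def}
  |\overline{Z}(\tau)-\overline{X}(\tau)|\le\eps\max\{\overline{X}(\tau),p\}
  \qquad\text{for all }\tau\in\R .
\end{equation}
In a \emph{weighted} relative $(p,\eps)$-approximation, the objects of $Z$ carry positive
weights, and $\overline{Z}(\tau)$ in~\eqref{eq:def} is replaced by the total weight of
$\tau\cap Z$. Its \emph{size} is $|Z|$.

\paragraph{Previous results.}
When the VC-dimension is bounded, a random sample of size
$O(\log(1/(p\eps))/(\eps^2p))$ satisfies~\eqref{eq:def} with constant probability, by
work of Pollard and Haussler~\cite{Hau}. Li, Long and Srinivasan~\cite{LLS} lowered this
to $O(\log(1/p)/(\eps^2p))$. Csik\'os and Mustafa~\cite{CM} give elementary proofs of
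both bounds.

Ezra~\cite{Ezra} showed that a well-behaved range space (see Section~\ref{sec:prelim})
has a weighted relative $(p,\eps)$-approximation of size
\begin{equation}\label{eq:bound}
  O\left(\frac{\max\{\log\log(1/p),\,\log\phi(|F|)\}+\log(1/\eps)}{\eps^2p}\right),
\end{equation}
where $F$ is an initial sample of size $O(\log(1/(p\eps))/(\eps^2p))$. Her approximation
uses two weights, gives the smaller one to only $O(1/p)$ objects, and can be found in
expected polynomial time. The proof develops an idea of Varadarajan~\cite{V09}. It sorts
the ranges into dyadic layers, sets aside the objects that lie in many ranges of some
layer, and samples the others. It then verifies the conditions of the asymmetric Local
Lemma across all pairs of layers, with one more event to control the sample size. The
algorithm comes from the theorem of Moser and Tardos~\cite{MT}.

Later constructions, based on packings and partial colorings~\cite{Ezra14,DG}, improve
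the dependence on $\eps$. For well-behaved spaces their bounds contain a factor of at
least $\log(1/p)$, so they do not imply~\eqref{eq:bound}. See~\cite{TW} for a review of
the known bounds. We are not aware of another proof of Ezra's theorem.

\paragraph{Our results.}
We prove Ezra's theorem in full, including the two-weight form and the algorithm
(Theorem~\ref{thm:F}, Corollary~\ref{cor:X} and Theorem~\ref{thm:alg}). From~\cite{Ezra}
we keep the initial sample and the form of the output, which is a random set $S$ together
with a set $H$ of objects exempt from sampling. The difference is that we choose $H$
\emph{during} the sampling. A range whose error nears the permitted limit is frozen, and
its remaining objects go to $H$, where they cause no further error. No range can fail, so
dependencies between ranges never need to be examined. The analysis consists of one
Chernoff-type estimate and one convergent series. It needs no layers, no bound on the
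number of ranges through an object, and no form of the Local Lemma.

The only result quoted in the proof is the classical bound for the initial sample, which
is also the starting point of~\cite{Ezra}. In Appendix~\ref{app:iterate} we do without
it by allowing more than two weights. Under a mild regularity assumption on $\phi$, this
gives the smaller size $O((\log\phi(1/p)+\log(1/\eps))/(\eps^2p))$.

Freezing the remaining elements of an endangered set is Beck's idea: it is the first
phase of his algorithm for the Local Lemma~\cite{Beck}. Our observation is that, when
weights are allowed, this phase alone suffices. Bounding the expected number of frozen
constraints by a martingale estimate is a step in the partial coloring algorithm of
Lovett and Meka~\cite{LM}. For nets, the quasi-uniform sampling of
Varadarajan~\cite{V10} and Chan et al.~\cite{CGKS} similarly forces a few objects into
the output and pays for them in expectation.

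\section{The Construction for Well-Behaved Range Spaces}

\subsection{Preliminaries}\label{sec:prelim}

We write $\log x$ for $\max\{1,\ln x\}$. The \emph{projection} of $(X,\R)$ onto
$Y\subseteq X$ is the range space $(Y,\{\tau\cap Y:\tau\in\R\})$.

\paragraph{Well-behaved range spaces.}
Fix constants $c>0$ and $d\ge1$, and a function $\phi\ge1$. A range space of VC-dimension
at most $d$ is \emph{well behaved} if, for every nonempty set $Y$ of objects and every
real $s\ge1$, its projection onto $Y$ has at most $|Y|\phi(|Y|)s^c$ ranges of size at
most $s$. This is the definition of~\cite{Ezra}, with the constant of proportionality
absorbed into $\phi$. The property passes to projections. Implicit constants below depend
only on $c$ and $d$.

\paragraph{The initial sample.}
We use the Pollard--Haussler bound in the following form.

\begin{theorem}[\cite{Hau}; see~\cite{CM}]\label{thm:sample}
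There is a constant $D=D(d)$ with the following property. Let $(X,\R)$ be a finite range
space of VC-dimension at most $d$, and let $0<p,\eps<1$. Then a uniformly random subset
of $X$ of size $\min\{|X|,\lceil D\log(1/(p\eps))/(\eps^2p)\rceil\}$ is a relative
$(p,\eps)$-approximation with probability at least $1/2$.
\end{theorem}

\subsection{The Construction}\label{sec:construction}

Let $(F,\T)$ be any range space with $n$ objects. Fix parameters $0<\eps\le1$,
$0<\pi\le1$ and $k>0$, and put $m_\tau=\max\{|\tau|,k\}$ for $\tau\in\T$.

Every range $\tau$ has a counter $\Delta_\tau$, initially $0$. We call $\tau$
\emph{frozen} when $|\Delta_\tau|>\eps\pi m_\tau-1$. Start with $S=H=\emptyset$, and
scan the objects $x\in F$ in any fixed order:
\begin{enumerate}
\item[(i)] If $x$ lies in a frozen range, put $x$ in $H$ and change no counter.
\item[(ii)] Otherwise, toss a fresh coin $\xi\in\{0,1\}$ with $\Prob\{\xi=1\}=\pi$.
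Put $x$ in $S$ if $\xi=1$. Whatever the outcome, add $\xi-\pi$ to the counter of every
range containing $x$.
\end{enumerate}

\begin{lemma}\label{lem:scan}
In every run, the output satisfies
\begin{equation}\label{eq:error}
  \bigl|\,|\tau\cap S|+\pi|\tau\cap H|-\pi|\tau|\,\bigr|\le\eps\pi m_\tau
  \qquad\text{for all }\tau\in\T .
\end{equation}
Moreover, $\EE|S|\le\pi n$ and
$\EE|H|\le4\sum_{\tau\in\T}m_\tau\, e^{-\eps^2\pi m_\tau/4}$.
\end{lemma}

\begin{proof}
A counter moves only while its range is not frozen, and then by at most $1$. Hence
$|\Delta_\tau|\le\eps\pi m_\tau$ at all times. The final value of $\Delta_\tau$ is
$|\tau\cap S|-\pi|\tau\setminus H|$, which gives~\eqref{eq:error}. Each object enters $S$
with probability at most $\pi$, so $\EE|S|\le\pi n$.

Fix $\tau$ and let $\lambda=\pm\eps/2$. Since $e^y\le1+y+y^2$ for $|y|\le1$, a coin
satisfies $\EE e^{\lambda(\xi-\pi)}\le1+\lambda^2\pi\le e^{\lambda^2\pi}$. When an object
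of $\tau$ is scanned, the earlier steps determine whether $\Delta_\tau$ stays fixed or
receives a fresh increment $\xi-\pi$. Conditioning on those steps, we see that
$\EE e^{\lambda\Delta_\tau}$ grows by a factor of at most $e^{\lambda^2\pi}$. Objects
outside $\tau$ do not change $\Delta_\tau$. At the end of the scan, therefore,
$\EE e^{\lambda\Delta_\tau}\le e^{\lambda^2\pi|\tau|}\le e^{\eps^2\pi m_\tau/4}$.
Markov's inequality, applied for both signs of $\lambda$, gives
\[
  \Prob\{\tau\text{ is frozen at the end}\}
  \le 2\,e^{\eps^2\pi m_\tau/4}\,e^{-(\eps/2)(\eps\pi m_\tau-1)}
  \le 4\,e^{-\eps^2\pi m_\tau/4}.
\]
A frozen range stays frozen, so $H$ is contained in the union of the ranges that are
frozen at the end. As $|\tau|\le m_\tau$, linearity of expectation gives the bound on
$\EE|H|$.
\end{proof}

When there are few small ranges, the sum in the lemma is small.

\begin{proposition}\label{prop:size}
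Suppose that $\T$ has at most $n\Phi s^c$ ranges of size at most $s$, for every real
$s\ge1$, where $\Phi\ge1$. Suppose also that $k\ge3$ and
\begin{equation}\label{eq:rate}
  \eps^2\pi k\ge4\ln(\Phi k^{c+4}).
\end{equation}
Then, with probability at least $1/3$, we have $|S|\le3\pi n$ and $|H|\le24n/k^2$.
\end{proposition}

\begin{proof}
The function $\ln(\Phi m^{c+4})/m$ decreases for $m\ge3$, so~\eqref{eq:rate} remains true
with any $m\ge k$ in place of $k$. For such $m$ we get
$m\,e^{-\eps^2\pi m/4}\le1/(\Phi m^{c+3})$. Each $m_\tau$ is either $k$ or an integer
larger than $k$, and at most $n\Phi m^c$ ranges have $m_\tau=m$. By Lemma~\ref{lem:scan},
\[
  \EE|H|\le4n\Bigl(\frac1{k^3}+\sum_{m\in\mathbb{Z},\ m>k}\frac1{m^3}\Bigr)
  \le4n\Bigl(\frac1{k^3}+\frac1{2(k-1)^2}\Bigr)\le\frac{8n}{k^2}.
\]
By Markov's inequality, each of the two asserted bounds fails with probability at most
$1/3$.
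\end{proof}

\subsection{Deriving the Relative Approximation}

It remains to choose the parameters.

\begin{theorem}\label{thm:F}
Let $(F,\T)$ be a well-behaved range space with $n$ objects, and let $0<p,\eps<1$. Put
\[
  L=\log\phi(n)+(c+4)\log(pn),\qquad \pi=\min\Bigl\{1,\frac{4L}{\eps^2pn}\Bigr\}.
\]
There are disjoint sets $S,H\subseteq F$, with $|S|\le12L/(\eps^2p)$ and $|H|\le2/p$,
such that
\begin{equation}\label{eq:weighted}
  \left|\frac{|\tau\cap S|+\pi|\tau\cap H|}{\pi|F|}-\overline{F}(\tau)\right|
  \le\eps\max\{\overline{F}(\tau),p\}\qquad\text{for all }\tau\in\T .
\end{equation}
\end{theorem}

\begin{proof}
If $\pi=1$, then $n\le4L/(\eps^2p)$, and we take $S=F$ and $H=\emptyset$. Otherwise, run
the scan with $k=pn$. Then $k>4L\ge20$, and~\eqref{eq:rate} holds with $\Phi=\phi(n)$.
By Proposition~\ref{prop:size}, some run has $|S|\le3\pi n=12L/(\eps^2p)$ and
$|H|\le24/(pk)\le2/p$. Dividing~\eqref{eq:error} by $\pi n$ gives~\eqref{eq:weighted}.
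\end{proof}

Applying this to the initial sample gives Ezra's bound.

\begin{corollary}\label{cor:X}
Let $(X,\R)$ be a finite well-behaved range space, and let $0<p,\eps<1$. There are a set
$F\subseteq X$ of size $O(\log(1/(p\eps))/(\eps^2p))$, disjoint sets $S,H\subseteq F$,
and a number $0<\pi\le1$ with the following property. With weight $1/(\pi|F|)$ on $S$ and
weight $1/|F|$ on $H$, the set $S\cup H$ is a weighted relative $(p,\eps)$-approximation
for $(X,\R)$. Its size is bounded by~\eqref{eq:bound}, and $|H|\le2/p$.
\end{corollary}

\begin{proof}
Let $F$ be a relative $(p,\eps/3)$-approximation given by Theorem~\ref{thm:sample}.
Apply Theorem~\ref{thm:F}, with parameters $p$ and $\eps/3$, to the projection onto $F$.
Since $p|F|=O(\log(1/(p\eps))/\eps^2)$, we have
\[
  L=O\bigl(\log\phi(|F|)+\log\log(1/p)+\log(1/\eps)\bigr),
\]
which gives~\eqref{eq:bound}. For $\tau\in\R$, put $\mu=\max\{\overline{X}(\tau),p\}$.
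Then $|\overline{F}(\tau)-\overline{X}(\tau)|\le\eps\mu/3$, and in particular
$\max\{\overline{F}(\tau),p\}\le2\mu$. By~\eqref{eq:weighted}, the total error is at most
$\eps\mu/3+2\eps\mu/3=\eps\mu$.
\end{proof}

\paragraph{A polynomial-time algorithm.}
We take the range space to be given by its incidence matrix, and count arithmetic
operations and random draws at unit cost.

\begin{theorem}\label{thm:alg}
The approximation of Corollary~\ref{cor:X} can be constructed in expected time
$O(|X|\,|\R|)$.
\end{theorem}

\begin{proof}
Draw $F$ until a direct check shows that it is a relative $(p,\eps/3)$-approximation.
This takes at most two attempts in expectation. Compute the projection onto $F$, removing
duplicate ranges by radix sort. If $\pi=1$, output $F$. Otherwise, repeat the scan until
the bounds of Proposition~\ref{prop:size} hold, which takes at most three attempts in
expectation. The projection and each attempt take time $O(|X|\,|\R|)$.
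\end{proof}

This completes the proof of Ezra's theorem.

\paragraph{Applications.}
The geometric applications in~\cite{Ezra} invoke the theorem only through its statement,
so we do not repeat them. We note two cases in which $\phi$ is constant, by the
Clarkson--Shor technique~\cite{CS}: points and halfspaces in two or three dimensions, and
dual range spaces of planar regions of linear union complexity, such as pseudo-disks. For
these, Corollary~\ref{cor:X} gives size $O((\log\log(1/p)+\log(1/\eps))/(\eps^2p))$, and
Theorem~\ref{thm:iterate} below gives $O(\log(1/\eps)/(\eps^2p))$.

\section{Concluding Remarks}

The term $\log\log(1/p)$ enters Theorem~\ref{thm:F} only through $\log(p|F|)$, that is,
through the size of the initial sample. Ezra~\cite[Section~3]{Ezra} proposed iterating
her construction to reduce this term, and pointed out the difficulty of tracking the
changing parameters and weights. Appendix~\ref{app:iterate} carries out such an iteration
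with the scan. Her other question about this bound, whether the term $\log(1/\eps)$ can
be removed, is not addressed here.

Our proof depends on the freedom to give $H$ a different weight from $S$. Some such
freedom is necessary. Appendix~\ref{app:weights} shows that, for fixed $\eps$, unweighted
relative approximations may need $\Omega(\log(1/p)/p)$ objects even when $\phi$ is
constant.

\appendix
\section{Further Results}

Nothing in this appendix is needed for the proof of Ezra's theorem.

\subsection{Iterating the Construction}\label{app:iterate}

We use the scan with $\pi=1/2$ inside the standard halving scheme (see~\cite{MWW}). The
argument does not use Theorem~\ref{thm:sample}. We assume that
$\phi:[1,\infty)\to[1,\infty)$ is nondecreasing and satisfies $\phi(am)\le a\phi(m)$ for
all $a,m\ge1$. Constant functions qualify, and so does $(j+\ln m)^j$ for every $j\ge1$.

\begin{theorem}\label{thm:iterate}
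For such $\phi$ and all $0<p,\eps<1$, every finite well-behaved range space $(X,\R)$ has
a weighted relative $(p,\eps)$-approximation of size
\[
  O\left(\frac{\log\phi(1/p)+\log(1/\eps)}{\eps^2p}\right),
\]
which can be constructed in expected polynomial time.
\end{theorem}

\begin{proof}
We may assume that $X\in\R$, at the cost of doubling $\phi$. Put $n=|X|$,
$M_\tau=\max\{|\tau|,pn\}$, and
\[
  \delta(k)=\sqrt{\frac{8\ln\bigl(2\phi(1/p)k^{c+5}\bigr)}{k}},
  \qquad K=C\,\frac{\log\phi(1/p)+\log(1/\eps)}{\eps^2}.
\]
Since $\delta(K)^2=O(\eps^2(\log C)/C)$, we can fix $C=C(c)\ge256$ so that
$\delta(K)\le\eps/8$. For $k\ge256$, the function $\delta$ decreases and satisfies
$\delta(2k)\le\frac34\delta(k)$, because doubling $k$ multiplies the logarithm by at most
$9/8$. Let $k_i=pn/2^i$, and let $r\ge0$ be the least index with $k_r<K$. Writing
$\delta_i=\delta(k_i)$ for $i<r$, we get $\sum_{i<r}\delta_i\le4\delta(K)\le\eps/2$.

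We construct sets $X=F_0\supseteq\dots\supseteq F_r$ and weights $w_i:X\to[0,\infty)$
such that $w_i=2^i$ on $F_i$ and
\begin{equation}\label{eq:invariant}
  \bigl|w_i(\tau)-|\tau|\bigr|\le2M_\tau\sum_{j<i}\delta_j
  \qquad\text{for all }\tau\in\R ,
\end{equation}
where $w_i(\tau)$ is the total weight of $\tau$. Start with $w_0\equiv1$. The right-hand
side of~\eqref{eq:invariant} is at most $\eps M_\tau$, so~\eqref{eq:invariant} implies
$2^i|\tau\cap F_i|\le w_i(\tau)\le2M_\tau$. Taking $\tau=X$ gives $|F_i|\le2k_i/p$.

Suppose that $F_i$ and $w_i$ have been constructed, with $i<r$. If $F_i$ is empty, change
nothing and put $H_i=\emptyset$. Otherwise $\phi(|F_i|)\le2k_i\phi(1/p)$. Hence
Proposition~\ref{prop:size} applies to the projection onto $F_i$, with $\pi=1/2$,
$k=k_i$, $\Phi=2k_i\phi(1/p)$, and $\delta_i$ in place of $\eps$;
condition~\eqref{eq:rate} holds with equality. Let $F_{i+1}$ and $H_i$ be the sets $S$
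and $H$ of a successful run, so that $|H_i|\le24|F_i|/k_i^2\le48/(pk_i)$. Obtain
$w_{i+1}$ by doubling the weights on $F_{i+1}$ and setting those on
$F_i\setminus(F_{i+1}\cup H_i)$ to zero. By~\eqref{eq:error},
\begin{align*}
  |w_{i+1}(\tau)-w_i(\tau)|
  &=2^{i+1}\bigl|\,|\tau\cap F_{i+1}|+\tfrac12|\tau\cap H_i|-\tfrac12|\tau\cap F_i|\,\bigr|\\
  &\le2^i\delta_i\max\{|\tau\cap F_i|,k_i\}\le2\delta_iM_\tau .
\end{align*}
This proves~\eqref{eq:invariant} for $i+1$.

By~\eqref{eq:invariant}, the weights $w_r/n$ define a weighted relative
$(p,\eps)$-approximation. Its size is
\[
  |F_r|+\sum_{i<r}|H_i|\le\frac{2K}{p}+\frac{96}{pK}=O(K/p).
\]
There are $O(\log n)$ rounds, and each needs at most three scans in expectation.
\end{proof}

\subsection{Weights Are Necessary}\label{app:weights}

The following range space is a version of P\'alv\"olgyi's hypergraph that cannot be
two-colored~\cite{Pal}.

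\begin{proposition}
For arbitrarily small $p$ there is a well-behaved range space, with $\phi\equiv3$ and
$d=2$, in which every unweighted relative $(p,\eps)$-approximation, for any $0<\eps<1$,
has size at least $\log_2(1/p)/(4p)$.
\end{proposition}

\begin{proof}
Fix an integer $k\ge2$. Let $X$ be the set of binary strings of length at most $2k-2$,
and put $p=k/|X|$, so that $1/p<4^k$. For each binary string $u$ of length at most $2k-1$
and each bit $b$, take the range
$\tau_b(u)=\{v\in X: vb\text{ is a prefix of }u\}$. For $Y\subseteq X$, a nonempty set
$\tau_b(u)\cap Y$ is determined by $b$ and its longest member. The projection onto $Y$
therefore has at most $2|Y|+1$ ranges, which gives the stated $\phi$ and $d$.

Let $Z$ be a relative $(p,\eps)$-approximation. Starting from the empty string,
repeatedly append $1$ if the current string is in $Z$, and $0$ otherwise. Stop when some
bit $b$ has been appended $k$ times, which happens within $2k-1$ steps, and call the
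result $u$. The range $\tau_b(u)$ has $k$ objects, so its measure is $p$. If $b=0$, it is
disjoint from $Z$, contrary to~\eqref{eq:def}. Thus $b=1$ and $\tau_b(u)\subseteq Z$.
Now~\eqref{eq:def} gives $k/|Z|\le2p$, and so $|Z|\ge k/(2p)\ge\log_2(1/p)/(4p)$.
\end{proof}

\end{document}
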